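# Néron components of Lagrangian fibers and the torsor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi:X\to B$ be a projective Lagrangian fibration between smooth varieties, with a reduced component in every fiber. Kim constructed its Néron model and asked when the smooth locus of $\pi$ is a torsor. We answer this up to birational modification, in every dimension. The Néron model is separated if and only if it is of finite type, if and only if the first local intersection cohomology vanishes, if and only if it is the smooth locus of a birational symplectic model of $X$. We also compute its component groups over $\mathbb Z$. The main tool is a Kodaira–Néron theorem in arbitrary codimension: every component of every fiber, reduced or not, comes from a classical Néron model. An example of $\mathrm{K3}^{[2]}$-type shows that the birational modification cannot be avoided. This disproves the expected form of the criterion, already for fourfolds.

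## 1. Introduction

Consider a relatively minimal complex elliptic surface with a section, and a point $b$ of the base curve. The theory of Kodaira and Néron identifies three finite sets at $b$: the reduced components of the fiber, the components of the Néron model, and the torsion of $\operatorname{coker}(T-1)$, where $T$ is the local monodromy. The purpose of this paper is to determine what becomes of these identifications over a base of higher dimension.

We work over $\mathbb C$. Let $(X,\sigma)$ be a smooth symplectic variety of dimension $2n$ and $\pi:X\to B$ a projective Lagrangian fibration over a smooth quasi-projective variety. Write $X_0\to B_0$ for the family of smooth fibers. It is a torsor under an abelian scheme $P_0$, and we denote by $\Lambda$ the local system $H_1(X_t,\mathbb Z)$ on $B_0$. A *symplectic model* of $X$ is a projective Lagrangian fibration $Y\to B$ of a smooth symplectic variety that is birational to $X$ over $B$. We say that $\pi$ satisfies $(\ast)$ if

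$$X':=X\setminus \operatorname{Sing}(\pi)\longrightarrow B\quad\text{is surjective.}\tag{$\ast$}$$

Under $(\ast)$, Kim [Kim24] constructed Néron models $P\to B$ of $P_0$ and $X^{\mathrm n}\to B$ of $X_0$. The space $X^{\mathrm n}$ is a $P$-torsor and contains $X'$ as an open subset. In contrast with elliptic surfaces, $X'$ can be smaller than $X^{\mathrm n}$, and $P$ can fail to be separated or of finite type. Kim states that these three failures are equivalent for fourfolds, and expects the same in all dimensions [Kim24, Proposition 1.7 and the paragraph after it].

We show that the last two failures are always equivalent, and that the first is equivalent to them only up to a change of model. For a closed point $b\in B$, let $U$ be a small ball around $b$ and put $U_0=U\cap B_0$. A *meridian* is a small loop in $U_0$ around a general point of a component of the discriminant. Define

$$H_b=\{\gamma\in H^1(U_0,\Lambda):\ \text{the restriction of $\gamma$ to every meridian is torsion}\}.$$

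Then $H_b\otimes\mathbb Q$ is the local intersection cohomology group $IH^1(U,\Lambda_{\mathbb Q})$. We denote its dimension by $\rho_b$.

**Theorem 1.1** (Torsor criterion). *Assume $(\ast)$. The following are equivalent.*

1. *$P\to B$ is separated.*
2. *$P\to B$ is of finite type.*
3. *$\rho_b=0$ for every $b\in B$.*
4. *There is a symplectic model $Y\to B$ whose smooth locus $Y'$ equals $X^{\mathrm n}$, and hence is a $P$-torsor.*

Condition (3) involves only $\Lambda_{\mathbb Q}$. Among fibrations satisfying $(\ast)$, the four conditions are therefore invariant under twisting, isogeny and duality.

When they fail, the failure can be measured exactly. Let $R_b$ be the local ring of the exceptional divisor of the blowup of $B\times\mathbb A^1$ at $(b,0)$. We think of $\operatorname{Spec}R_b\to B$ as the *generic line through $b$*. Let $\Phi_b$ be the geometric component group of the classical Néron model of $P_0$ over $R_b$. By [SGA7, IX, §11],

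$$\Phi_b\cong\operatorname{coker}(T_b-1)_{\mathrm{tors}},$$

where $T_b$ is the monodromy of $\Lambda$ around $b$ in a general smooth curve through $b$.

**Theorem 1.2** (Component groups). *Assume $(\ast)$ and let $b\in B$.*

1. *The topological class of a section defines an isomorphism $\pi_0(P_b)\cong H_b$.*
2. *There is a natural exact sequence $0\to\mathbb Z^{\rho_b}\to\pi_0(P_b)\to\Phi_b$.*

Both theorems rest on the following statement. It needs neither $(\ast)$ nor a symplectic form, so it applies equally to flat elliptic and abelian fibrations of Calabi–Yau manifolds.

**Theorem 1.3** (Fiber components are Néron components). *Let $f:X\to B$ be a flat projective morphism of smooth varieties whose general fiber is an abelian variety. Assume that $K_X$ is trivial over a neighborhood of $b\in B$. Then there is a finite set $\mathcal E_b$ of prime divisors over $B\times\mathbb A^1$, centered at $(b,0)$, and a canonical bijection of sets of irreducible components*

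$$\operatorname{Irr}(X_b)\ \longrightarrow\ \bigsqcup_{F\in\mathcal E_b}\operatorname{Irr}(N_{F,0}).$$

*Here $N_{F,0}$ is the special fiber of the classical Néron model of the generic fiber of $f$ over the local ring of $F$. The image of $C\in\operatorname{Irr}(X_b)$ has the same function field as the normal bundle of the smooth locus of $C$ in $X$.*

The set $\mathcal E_b$ is singled out by an explicit numerical condition (Definition 2.1). In the Lagrangian case the normal bundle is $T^*C$. Thus the cotangent bundle of every fiber component is birationally fibered, over a base of dimension $n$, by torsors under commutative algebraic groups. This generalizes the Hitchin system on the cotangent bundle of the moduli space of stable bundles.

**Corollary 1.4** (Reduced components). *Assume $(\ast)$ and let $b\in B$.*

1. *The fiber $X_b$ has at most $|\Phi_b|$ reduced components.*
2. *Suppose the neutral component of $P_b$ is semiabelian. Then $X'\times_B\operatorname{Spec}R_b$ is a Néron model, and $X_b$ has exactly $|\Phi_b|$ reduced components. Moreover, $X'_b=X^{\mathrm n}_b$ if and only if $\rho_b=0$.*

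So no change of model is needed at semiabelian points. At other points it can be necessary.

**Proposition 1.5** (The model matters). *There is a Lagrangian fibration $Y\to\mathbb P^2$ of a projective hyper-Kähler fourfold of $\mathrm{K3}^{[2]}$-type, satisfying $(\ast)$, for which $P$ is separated and of finite type but $Y'$ is not a $P$-torsor.*

This contradicts [Kim24, Proposition 1.7(2)] as stated in the version cited. The cause is a lemma on Mukai flops (Remark 5.1), which plays no role in the construction of the Néron models.

### 1.1. Earlier work and scope

For Jacobians of nodal curves, Néron models over higher-dimensional bases and their separatedness were studied by Holmes [Hol19] and by Holmes, Molcho, Orecchia and Poiret [HMOP23]. Corollary 1.4(2) is the Lagrangian analogue of the theorems of Caporaso [Cap08] and Melo–Viviani [MV12], which realize Néron models inside compactified Jacobians.

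The link between classes of normal functions and local intersection cohomology is due to Green–Griffiths [GG07], Brosnan–Fang–Nie–Pearlstein [BFNP09] and de Cataldo–Migliorini [dCM09]. The point of Theorem 1.2(1) is that, for a Lagrangian fibration, every class comes from an algebraic local section. The use of the minimal model program to compactify Lagrangian fibrations follows Saccà [Sac24]; see also Kollár [Kol25] for Néron models. De Cataldo, Kim and Schnell [dCKS26] construct group actions and prove a support theorem for Kähler Lagrangian fibrations.

This paper treats one of the two problems that motivate [Kim24], namely the torsor problem. It does not resolve the other, the construction of dual fibrations, and it makes no claim about the classification of compact examples.

### 1.2. Method and outline

Néron characterized the components of his model as those on which an invariant volume form has least order [BLR90, §4.3]. The relation between such orders and discrepancies is the weight function of Kontsevich–Soibelman and Mustaţă–Nicaise [MN15]. Our observation is that smoothness of $X$ and flatness of the fibration bound the discrepancy from below, and that the bound is attained exactly by blowups of fiber components. This gives Theorem 1.3 in §2.

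In §3 we prove Theorem 1.2 and Corollary 1.4, producing sections from the decomposition theorem. In §4 we prove Theorem 1.1, and §5 contains the example.

### 1.3. Results used

Assuming $(\ast)$, we use the following facts from [Kim24]. We write $P^{\circ\circ}\subset P$ for the open subgroup with connected fibers.

- **(K1)** The Néron models $P$ and $X^{\mathrm n}$ exist as smooth algebraic spaces, and $X^{\mathrm n}$ is a $P$-torsor. The open immersion $X'\subset X^{\mathrm n}$ is $P^{\circ\circ}$-equivariant. It is an equality over an open set $B_1$ whose complement has codimension at least $2$. (Theorems 1.2 and 1.6.)
- **(K2)** $P^{\circ\circ}$ is a quasi-projective group scheme acting on $X$ with affine stabilizers. Its Lie algebra is $T^*B$. The stabilizer of $x\in X_b$ has Lie algebra $\ker(T^*_bB\to T^*_xX)$. (Theorem 1.3 and §4.3.)
- **(K3)** There is a quasi-projective étale homomorphism $P\to\operatorname{Pic}^{\circ}_{\pi}$. (§3.5 and the proof of Theorem 6.1(1).)
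- **(K4)** The Néron model of a finite étale $B_0$-scheme is étale and quasi-projective over $B$. (§3.3.)

The kernel $P[m]$ is the Néron model of $P_0[m]$, so (K4) applies to it.

## 2. Fiber components and classical Néron models

In this section $f:X\to B$ and $b$ are as in Theorem 1.3. Put $n=\dim B\ge1$, $g=\dim X-n$ and $K=\mathbb C(B)$, and let $t$ be the coordinate on $\mathbb A^1$. After shrinking $B$, fix a generator $\omega$ of $\omega_{X/B}$ and a generator $\eta$ of $\omega_{B\times\mathbb A^1}$.

The generic fiber $X_K$ is a torsor under an abelian variety, and $\omega$ restricts to a translation-invariant form on it. We write $A(\cdot)$ for log discrepancies, taken with respect to $X\times\mathbb A^1$ or $B\times\mathbb A^1$ as appropriate.

### 2.1. Essential divisors

A *test divisor* is a prime divisor $F$ over $B\times\mathbb A^1$ with center $(b,0)$ and $\operatorname{ord}_F(t)=1$. Let $R_F\subset K(t)$ be its valuation ring.

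The torsor $X_{K(t)}$ has a separated Néron model $N_F$ of finite type over $R_F$. If the special fiber $N_{F,0}$ is nonempty, then $N_F$ is a torsor under the Néron model $G_F$ of the abelian variety [BLR90, §6.5]. In that case $\omega$ has the same order along every component of $N_{F,0}$, by translation invariance. Call this order $c(F)$.

**Definition 2.1.** A test divisor $F$ is *essential* if $N_{F,0}\neq\emptyset$ and $A(F)+c(F)=n+1$. We let $\mathcal E_b$ be the set of essential divisors.

For a component $C$ of $X_b$ with its reduced structure, let $E_C$ be the divisor over $X\times\mathbb A^1$ obtained by blowing up the generic point of $C\times\{0\}$. It is birational to $\mathbb P(N_{C/X}\oplus\mathcal O)$, and hence to $N_{C/X}$. The following is the precise form of Theorem 1.3.

**Theorem 2.2.**

1. *Every test divisor with $N_{F,0}\neq\emptyset$ satisfies $A(F)+c(F)\ge n+1$.*
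2. *The valuations of $\mathbb C(X)(t)$ defined by the components of the $N_{F,0}$, for $F\in\mathcal E_b$, are exactly the valuations $\operatorname{ord}_{E_C}$, for $C\in\operatorname{Irr}(X_b)$.*

*Proof.* We begin with two remarks on discrepancies.

First, let $Z$ be a smooth $R_F$-scheme whose generic fiber is birational to $X_{K(t)}$, and let $D$ be a component of its special fiber. Then $D$ is a prime divisor over $X\times\mathbb A^1$. The canonical bundle of $X\times\mathbb A^1$ is generated by $\omega\wedge\eta$, and $Z$ is smooth over $R_F$. Hence

$$A(D)=1+\operatorname{ord}_D(\omega\wedge\eta)=A(F)+\operatorname{ord}_D(\omega),\tag{2.3}$$

where $\omega$ is regarded as a rational section of $\omega_{Z/R_F}$.

Second, let $D$ be a prime divisor over a smooth variety, with center of codimension $k\ge2$. Blow up the generic point of the center, with exceptional divisor $E$, and let $A'$ denote log discrepancy on the blowup. Then

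$$A(D)=A'(D)+(k-1)\operatorname{ord}_D(E)\ \ge\ k,\tag{2.4}$$

with equality if and only if $D=E$.

Now let $D$ be a component of $N_{F,0}$. Since $f$ is proper, $D$ has a center on $X\times\mathbb A^1$, and this center lies in $X_b\times\{0\}$. Since $f$ is flat, the center has codimension at least $n+1$. By (2.3) and (2.4),

$$A(F)+c(F)=A(D)\ge n+1.$$

This proves (1). If $F$ is essential, equality holds. The center then has codimension exactly $n+1$, so it is $C\times\{0\}$ for a component $C$ of $X_b$, and $D=E_C$.

Conversely, fix $C$ and restrict $\operatorname{ord}_{E_C}$ to $K(t)$. The residue field of $E_C$ has transcendence degree $n+g$ over $\mathbb C$, and at most $g$ over the residue field of the restriction. The restriction is therefore divisorial. It takes the value $1$ on $t$, so it equals $\operatorname{ord}_F$ for a test divisor $F$.

The local ring of $E_C$ is essentially of finite type over $R_F$ and has uniformizer $t$. Its residue field extension is separable. It is therefore the local ring at a generic point of the special fiber of a smooth $R_F$-scheme $Z$. After shrinking $Z$, its generic fiber is open in $X_{K(t)}$, and the Néron mapping property gives a birational morphism $u:Z\to N_F$. In particular $N_{F,0}\neq\emptyset$.

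The Jacobian of $u$ is regular and has order $\operatorname{ord}_{E_C}(\omega)-c(F)$ along $E_C$. Thus

$$n+1=A(E_C)=A(F)+\operatorname{ord}_{E_C}(\omega)\ \ge\ A(F)+c(F)\ \ge\ n+1.$$

So $F$ is essential and $u$ is étale at the generic point of $E_C$. Being birational, $u$ identifies $E_C$ with a component of $N_{F,0}$. $\square$

Distinct components of $N_{F,0}$ define distinct valuations, because $N_F$ is separated. Each such valuation determines $F$ by restriction to $K(t)$. Theorem 1.3 follows, including the finiteness of $\mathcal E_b$. We write $F(C)$ for the essential divisor attached to $C$.

### 2.2. The generic line

Let $F_b$ be the exceptional divisor of the blowup of $(b,0)$, so that $R_{F_b}=R_b$ and $A(F_b)=n+1$. Abbreviate $N=N_{F_b}$ and $G=G_{F_b}$, with special fibers $N_0$ and $G_0$. Since $t$ is an independent normal coordinate along $C\times\{0\}$,

$$F(C)=F_b\iff\operatorname{ord}_C(f^*h)=\operatorname{ord}_b(h)\ \text{ for all }h\in\mathcal O_{B,b}.\tag{2.5}$$

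Here $\operatorname{ord}_C$ is the order of vanishing at the generic point of $C$.

**Proposition 2.6.** *Let $Z\to B$ be a smooth algebraic space with generic fiber $X_K$. Suppose that $Z_b\neq\emptyset$ and that $\omega$ generates $\omega_{Z/B}$. Then $F_b$ is essential and the canonical morphism $Z_{R_b}\to N$ is étale. It is an open immersion if $Z\to B$ is separated.*

*Proof.* The Néron mapping property, applied on étale charts of $Z_{R_b}$, gives the morphism. It is an isomorphism on generic fibers. Its Jacobian has order $-c(F_b)$ along each component of the special fiber, so $c(F_b)\le0$. Theorem 2.2(1) gives $c(F_b)\ge0$. Hence $F_b$ is essential and the Jacobian is a unit.

Suppose $Z$ is separated. The diagonal of $Z_{R_b}\times_NZ_{R_b}$ is then open and closed. It contains the generic fiber, which is dense by flatness over $R_b$. The morphism is thus an étale monomorphism, that is, an open immersion. $\square$

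## 3. The component groups of the Néron model

We return to a Lagrangian fibration $\pi$ satisfying $(\ast)$. It is flat [Mat00], and $\sigma^n$ trivializes $K_X$, so §2 applies. This section proves Theorem 1.2 and Corollary 1.4.

Let $B^h$ be the henselization of $B$ at $b$. Since $P$ is smooth and $P^{\circ\circ}$ is open,

$$\pi_0(P_b)=P(B^h)/P^{\circ\circ}(B^h).$$

By the Néron mapping property, $P(B^h)$ is the group of sections of $P_0$ over $B^h\times_BB_0$.

The group $\pi_0(P_b)$ is finitely generated. Indeed, by (K3) it maps with finite kernel to the Néron–Severi group of the projective scheme $X_b$.

### 3.1. Classes of sections

The exponential sequence $0\to\Lambda\to\operatorname{Lie}P_0\to P_0\to0$ on $U_0$ assigns a class $\operatorname{cl}(s)\in H^1(U_0,\Lambda)$ to each $s\in P(B^h)$. We shrink $U$ freely, since this cohomology group does not depend on the small radius.

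The exponential map of $P^{\circ\circ}$ is a surjective local biholomorphism. Sections of $P^{\circ\circ}$ therefore have logarithms near $b$, and their classes vanish. Over $B_1$, the fibers of $P$ have finitely many components by (K1). So near a general point of the discriminant some multiple of $s$ lies in $P^{\circ\circ}$, and $\operatorname{cl}(s)$ is torsion on each meridian. We obtain a homomorphism

$$\operatorname{cl}:\pi_0(P_b)\longrightarrow H_b.$$

**Lemma 3.1.** *Let $s\in P(B^h)$ and $k\ge1$. Every holomorphic section $s'$ of $P_0$ over $U_0$ with $ks'=s$ comes from $P(B^h)$.*

*Proof.* Represent $s$ over an étale neighborhood $\widetilde B$ of $b$. Its $k$-th roots form a finite étale cover of $\widetilde B\times_BB_0$. Let $W\to\widetilde B$ be the normalization of $\widetilde B$ in this cover.

Analytic germs of a normal variety are irreducible. Hence the connected components of the cover over $U_0$ correspond to the points of $W$ over $b$. The section $s'$ is a component of degree one. At the corresponding point, $W\to\widetilde B$ is a finite map of degree one between normal germs, so it is étale. It therefore has a section over $B^h$ through that point. $\square$

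**Lemma 3.2.** *Every element of $H_b$ has a nonzero multiple in the image of $\operatorname{cl}$, where multiples are taken with nonzero integer coefficient.*

*Proof.* Let $j:B_0\to B$ be the inclusion. In Deligne's construction of the intersection complex, strata of codimension at least $2$ do not affect $H^1$. Off these strata the complex is $j_*\Lambda_{\mathbb Q}$, and the Leray sequence for $j$ gives $IH^1(U,\Lambda_{\mathbb Q})=H_b\otimes\mathbb Q$.

Fix an isogeny from the dual abelian scheme $\check P_0=\operatorname{Pic}^{\circ}(X_0/B_0)$ to $P_0$. It identifies $\mathcal V=R^1\pi_*\mathbb Q|_{B_0}$ with $\Lambda_{\mathbb Q}$. It is enough to realize a multiple of any $\gamma\in IH^1(U,\mathcal V)$ by a section of $\check P_0$ over $B^h\times_BB_0$.

By the decomposition theorem [BBD82], $IC(\mathcal V)[-1]$ is a direct summand of $R\pi_*\mathbb Q_X$. Here $IC(\mathcal V)$ is normalized to equal $\mathcal V$, in degree zero, on $B_0$. Hence there is a class $\kappa\in H^2(X_U,\mathbb Q)$ that vanishes on the smooth fibers and whose Leray component in $H^1(U_0,\mathcal V)$ is $\gamma$. Passing to a multiple, we take $\kappa$ integral.

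Since $U$ is Stein, $H^2(X_U,\mathcal O)=H^0(U,R^2\pi_*\mathcal O_X)$. The image of $\kappa$ in this group vanishes over $U_0$. The sheaf $R^2\pi_*\mathcal O_X\cong R^2\pi_*\omega_X$ is torsion-free [Kol86], so the image is zero. Thus $\kappa=c_1(M)$ for a holomorphic line bundle $M$ on $X_U$.

By GAGA and Grothendieck's existence theorem, the completion of $M$ along $X_b$ comes from a line bundle over $\operatorname{Spec}\widehat{\mathcal O}_{B,b}$. Artin approximation [Art69] then gives a line bundle $M'$ on $X_{B^h}$ with $M'|_{X_b}\cong M|_{X_b}$. As $H^2(X_U,\mathbb Z)=H^2(X_b,\mathbb Z)$ for small $U$, we have $c_1(M')=\kappa$.

So $M'$ is topologically trivial on the smooth fibers and defines a section of $\check P_0$. The class of this section is, up to sign, the Leray component of $c_1(M')$. $\square$

*Proof of Theorem 1.2(1).* Suppose $\operatorname{cl}(s)=0$. Then $s=\exp(\xi)$ on $U_0$ for a holomorphic section $\xi$ of $\operatorname{Lie}P_0$. By Lemma 3.1, $\exp(\xi/k)\in P(B^h)$ for every $k$. The image of $s$ in the finitely generated group $\pi_0(P_b)$ is thus divisible by every integer, so it is zero.

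Now let $\gamma\in H_b$. By Lemma 3.2, $k\gamma=\operatorname{cl}(s)$ for some $k\ge1$ and $s\in P(B^h)$. The obstruction to dividing $s$ by $k$ over $U_0$ is the image of $\operatorname{cl}(s)$ in $H^1(U_0,\Lambda/k)$, and this image vanishes. By Lemma 3.1, $s=ks'$ with $s'\in P(B^h)$.

The difference $\gamma-\operatorname{cl}(s')$ is killed by $k$, so it comes from $H^0(U_0,\Lambda/k)$. In other words, it is the class of a $k$-torsion section over $U_0$. That section lies in $P(B^h)$, again by Lemma 3.1. $\square$

### 3.2. Specialization to the generic line

*Proof of Theorem 1.2(2).* The form $\omega$ generates the relative canonical bundle of $X'$. By (K1), the complement of $X'$ in the smooth space $X^{\mathrm n}$ has codimension at least $2$. So $\omega$ also generates $\omega_{X^{\mathrm n}/B}$, and $X^{\mathrm n}_{R_b}\to N$ is étale by Proposition 2.6.

This is a morphism of torsors, equivariant for the canonical homomorphism $h:P_{R_b}\to G$. Hence $h$ is étale. The restrictions of $h$ to $P^{\circ\circ}_{R_b}\to G$ and to $P[m]_{R_b}\to G[m]$ are étale, separated and generically isomorphisms. They are open immersions, by the argument of Proposition 2.6. In particular, $h$ identifies the neutral components of the special fibers.

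Let $\operatorname{sp}:\pi_0(P_b)\to\Phi_b$ be the induced map. Its kernel has finite index, so it has rank $\rho_b$ by part (1). It remains to see that the kernel is torsion-free.

Take a torsion element of the kernel. The group $P_b^{\circ\circ}(\mathbb C)$ is divisible, so the corresponding component contains a torsion point $x$. Then $h(x)$ is a torsion point of the neutral component of $G_0$. Hence $h(x)=h(x')$ for a torsion point $x'$ of $P^{\circ\circ}_b$. Since $h$ is injective on each $P[m]_{R_b}$, we get $x=x'$. The component is therefore neutral. $\square$

*Proof of Corollary 1.4.* (1) The reduced components of $X_b$ correspond to the connected components of $X'_b$. By Proposition 2.6, $X'_{R_b}$ is open in $N$. So these components inject into the set of geometric components of $N_0$, which has $|\Phi_b|$ elements.

(2) We first claim that every $C$ with $F(C)=F_b$ is a reduced component. Suppose $C$ is non-reduced. Then every point of $C$ is critical. By (K2), its stabilizer in $P^{\circ\circ}_b$ is affine and of positive dimension, so it contains a nontrivial subtorus.

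There are only countably many subtori, so one of them fixes all of $C$. By (K2) again, there is $q\in\mathcal O_{B,b}$ with $\operatorname{ord}_b(q)=1$ such that $d(\pi^*q)$ vanishes at every point of $C$. Then $\operatorname{ord}_C(\pi^*q)\ge2$, and $F(C)\neq F_b$ by (2.5). This proves the claim.

By Theorem 2.2, every component of $N_0$ is now $E_C$ for a reduced component $C$. The component of the special fiber of $X'_{R_b}$ given by $C\cap X'$ is a Néron component with center $C\times\{0\}$, so it is $E_C$. Hence $X'_{R_b}$ meets every component of $N_0$. It is stable under the neutral component of $G$, so $X'_{R_b}=N$. The count follows.

Finally, $X'_b$ is a union of components of $X^{\mathrm n}_b$. We have just shown that it contains exactly one component from each fiber of $\pi_0(X^{\mathrm n}_b)\to\pi_0(N_0)$. These fibers are torsors under $\ker(\operatorname{sp})\cong\mathbb Z^{\rho_b}$. $\square$

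## 4. Separatedness and the torsor property

We prove Theorem 1.1. The following lemma does not assume $(\ast)$.

**Lemma 4.1.** *Let $V$ be a smooth variety, quasi-projective over $B$ and birational to $X$ over $B$. If $\sigma^n$ is regular and nowhere zero on $V$, then $V$ is an open subset of a symplectic model of $X$.*

*Proof.* Choose a smooth variety $W\supset V$ that is projective over $B$. The form $\sigma^n$ is regular on $W$, because $W$ and $X$ are smooth, proper over $B$ and birational. Thus $K_W=\operatorname{div}(\sigma^n)$ is effective and disjoint from $V$.

Run a $K_W$-minimal model program over $B$ with scaling of an ample divisor. It terminates, since $W$ is birational to the good minimal model $X$ [HX13, §2]. Every curve contracted by an extremal contraction has negative canonical degree, so it lies in the support of $\operatorname{div}(\sigma^n)$. By induction, no step changes $V$.

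The result is a $\mathbb Q$-factorial terminal minimal model $Y\supset V$. It is connected to $X$ by flops over $B$ [Kaw08]. Flops of smooth symplectic varieties are smooth and symplectic ([Nam08]; see [Kim24, §5.1]). So $Y$ is a symplectic model. $\square$

*Proof of Theorem 1.1.* Since $X^{\mathrm n}$ is a $P$-torsor, it is separated, or of finite type, exactly when $P$ is. Hence (4) implies (1) and (2). Theorem 1.2(1) shows that (2) implies (3).

(1) $\Rightarrow$ (3). By Proposition 2.6, $X^{\mathrm n}_{R_b}$ is open in the finite type scheme $N$. So $X^{\mathrm n}_b$, and therefore $P_b$, has finitely many components. Theorem 1.2(1) gives $\rho_b=0$.

(3) $\Rightarrow$ (4). We first show that $X^{\mathrm n}$ is quasi-projective. By Theorem 1.2(1), $\pi_0(P_b)$ is the torsion subgroup of the stalk at $b$ of the constructible sheaf $R^1j_*\Lambda$. A single integer $m\ge1$ therefore kills all the groups $\pi_0(P_b)$. So multiplication by $m$ maps $P$ into $P^{\circ\circ}$.

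The torsor $X_K$ has finite order $e$. There is thus a morphism $\nu:X_K\to P_K$ with $\nu(a\cdot x)=ea+\nu(x)$. It extends to $X_0\to P_0$ by Weil's extension theorem for abelian schemes [BLR90, 8.4/6], and then to $X^{\mathrm n}\to P$ by the Néron mapping property. The equivariance persists, by uniqueness of extensions.

The morphism $m\nu:X^{\mathrm n}\to P^{\circ\circ}$ is étale, and it is a $P[me]$-torsor over its open image. By (K4), it is separated, quasi-finite and of finite type. Zariski's main theorem shows that it is quasi-affine. By (K2), $X^{\mathrm n}$ is then a quasi-projective $B$-scheme.

The form $\sigma^n$ is regular and nowhere zero on $X'$. It is so on $X^{\mathrm n}$ as well, because $X^{\mathrm n}\setminus X'$ has codimension at least $2$. Lemma 4.1 gives a symplectic model $Y$ with $X^{\mathrm n}\subset Y'$. Over $B_0$ the open subset $X_0\subset Y$ is proper, so it is all of $Y$ there.

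The Néron mapping property now gives a morphism $Y'\to X^{\mathrm n}$. The composite $Y'\to X^{\mathrm n}\subset Y'$ is the identity over $B_0$, and hence everywhere, since $Y'$ is separated. Therefore $Y'=X^{\mathrm n}$. $\square$

Applying the theorem over open subsets of $B$, we find that the largest open sets over which $P$ is separated and of finite type coincide. Both equal the complement of the closure of $\{b:\rho_b>0\}$.

## 5. An example: the double plane branched along six lines

We prove Proposition 1.5. Let $L_1,\dots,L_6\subset\mathbb P^2$ be general lines. Let $\varphi:S\to\mathbb P^2$ be the minimal resolution of the double cover branched along them. This is a K3 surface. Write $E_{ij}$ for the exceptional curve over $p_{ij}=L_i\cap L_j$. Then

$$\varphi^*L_i=2\Gamma_i+\sum_{j\ne i}E_{ij},$$

where $\Gamma_i$ maps isomorphically to $L_i$. Put $H=\varphi^*\mathcal O(1)$, and let $B=|H|$ be the dual plane.

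Let $X\to B$ be the Beauville–Mukai system with Mukai vector $(0,H,1)$, for a generic polarization [Muk84, Yos01]. It is a Lagrangian fibration of a projective hyper-Kähler fourfold. Its fiber over a smooth curve $D\in|H|$ is $\operatorname{Pic}^2(D)$.

Consider the open subset

$$V=\{\{z_1,z_2\}:\varphi(z_1)\neq\varphi(z_2)\}\subset S^{[2]}.$$

It maps to $B$ by taking the line through $\varphi(z_1)$ and $\varphi(z_2)$. The Abel map makes $V$ birational to $X$ over $B$. The form $\sigma$ corresponds to a nonzero holomorphic $2$-form on $S^{[2]}$, which is symplectic. Lemma 4.1 therefore gives a symplectic model $Y\supset V$. It is of $\mathrm{K3}^{[2]}$-type, being birational to $S^{[2]}$ [Huy99].

*Step 1: $Y$ satisfies $(\ast)$.* Near $\{z_1,z_2\}$, the fiber of $V$ over a line $\ell$ is the product of the germs of the scheme $\varphi^*\ell$ at $z_1$ and $z_2$. So $V\to B$ is smooth whenever both are smooth points of $\varphi^*\ell$.

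Such a pair exists for every $\ell$. If $\ell$ is not a branch line, take points over two general points of $\ell$. If $\ell=L_i$, take general points of $E_{ij}$ and $E_{ik}$ with $j\neq k$. The latter choice also exhibits $\binom52=10$ reduced components of the fiber over $[L_i]$.

*Step 2: $P$ is separated and of finite type.* The discriminant is contained in the union of the fifteen lines dual to the points $p_{ij}$. The singular points of this arrangement are ordinary double points and the six quintuple points $[L_i]$. At every other point, $\rho_b=0$ by the definition of $H_b$.

A double point corresponds to a line through $p_{ij}$ and $p_{kl}$, with $i,j,k,l$ distinct. The double cover of this line has two nodes and two simple branch points, so it is irreducible. Its two vanishing cycles are therefore independent. If $T_1,T_2$ are the monodromies of the two meridians, it follows that

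$$\Lambda_{\mathbb Q}\longrightarrow(T_1-1)\Lambda_{\mathbb Q}\oplus(T_2-1)\Lambda_{\mathbb Q}$$

is surjective. A rational cocycle that is a coboundary on each meridian is thus a coboundary, and $\rho_b=0$.

Now let $b=[L_1]$. Choose affine coordinates with $L_1=\{y=0\}$ and with all $p_{1j}$ in the affine plane. Lines near $L_1$ have equations $y=ax+c$, and $(a,c)$ are coordinates at $b$. Over the point $(ta,tc)$ the curve is

$$z^2=t\,(ax+c)\,q\bigl(x,\,t(ax+c)\bigr),$$

where $q(x,0)$ is a quintic with distinct roots. For general $(a,c)$, this family is the quadratic twist by $t$ of a smooth family of genus two curves. Hence $T_b=-1$.

The loop defining $T_b$ is central in the fundamental group of the complement of five concurrent lines. A central element acting by $-1$ forces $H^1(U_0,\Lambda_{\mathbb Q})=0$. So $\rho_b=0$ everywhere, and Theorem 1.1 applies.

*Step 3: $\pi_0(P_b)$ has order $16$ at $b=[L_1]$.* Both $H^0(U_0,\Lambda_{\mathbb Q})$ and $H^1(U_0,\Lambda_{\mathbb Q})$ vanish. Theorem 1.2(1) gives

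$$\pi_0(P_b)=H^1(U_0,\Lambda)=H^0(U_0,\Lambda\otimes\mathbb Q/\mathbb Z).$$

An element invariant under $T_b=-1$ is $2$-torsion. Conversely, all $2$-torsion points are invariant, because the six Weierstrass points are labeled by the six lines. Thus $\pi_0(P_b)\cong(\mathbb Z/2)^4$. Also $\Phi_b=\Lambda/2\Lambda$ has order $16$.

*Step 4: five Néron components are non-reduced components of $Y_b$.* For $j=2,\dots,6$, let $C_j\subset Y_b$ be the closure of the set of pairs in $V$ with $z_1\in\Gamma_1$ and $z_2\in E_{1j}$. It is a component of multiplicity $2$, by the description of the fibers in Step 1. We claim that $F(C_j)=F_b$.

Translate $x$ so that $p_{1j}=(0,0)$, and write $\varphi(z_i)=(x_i,y_i)$. Let $I$ be the ideal of $C_j$ at its generic point. Then $y_1\in I^2$, $x_2\in I$ and $y_2\in I\setminus I^2$. The function $x_1$ is a unit and is nonconstant on $C_j$. The line through the two points has coordinates

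$$a=\frac{y_1-y_2}{x_1-x_2}\equiv-\frac{y_2}{x_1},\qquad c=y_2-ax_2\equiv y_2\pmod{I^2}.$$

A nonzero homogeneous polynomial $h(a,c)$ of degree $k$ therefore has initial term $h(-1/x_1,1)\,y_2^k$, which is nonzero in $I^k/I^{k+1}$. The claim follows from (2.5).

By Theorem 2.2, at most $|\Phi_b|=16$ components $C$ of $Y_b$ satisfy $F(C)=F_b$. Every reduced component does, by (2.5), and so do the five non-reduced components $C_j$. Hence $Y'_b$ has at most $11$ connected components, while $P_b$ has $16$. So $Y'$ is not a $P$-torsor. This proves Proposition 1.5. $\square$

**Remark 5.1.** By Theorem 1.1, another symplectic model has $16$ reduced components over $b$. The two models are connected by Mukai flops [WW03]. So a Mukai flop can turn a reduced plane in a fiber into a non-reduced one, contrary to the last lemma of [Kim24, §5].

The proof of that lemma infers that a component is reduced from the reducedness of its preimage in the blowup. Step 4 shows how this can fail. In suitable normal coordinates along $C_j$, the ideal of the fiber is $(u,v^2)$. Its pullback to the blowup of $(u,v)$ nevertheless vanishes to order one along the exceptional divisor.

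## References

- [Art69] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).
- [BBD82] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BFNP09] P. Brosnan, H. Fang, Z. Nie, G. Pearlstein, *Singularities of admissible normal functions*, Invent. Math. 177 (2009).
- [BLR90] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [Cap08] L. Caporaso, *Néron models and compactified Picard schemes over the moduli stack of stable curves*, Amer. J. Math. 130 (2008).
- [dCKS26] M. A. de Cataldo, Y.-J. Kim, C. Schnell, *Meromorphic group actions and the support theorem for Lagrangian fibrations*, arXiv:2607.12312.
- [dCM09] M. A. de Cataldo, L. Migliorini, *On singularities of primitive cohomology classes*, Proc. Amer. Math. Soc. 137 (2009).
- [GG07] M. Green, P. Griffiths, *Algebraic cycles and singularities of normal functions*, in *Algebraic Cycles and Motives*, Vol. 1, Cambridge Univ. Press, 2007.
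- [HMOP23] D. Holmes, S. Molcho, G. Orecchia, T. Poiret, *Models of Jacobians of curves*, J. Reine Angew. Math. 801 (2023).
- [Hol19] D. Holmes, *Néron models of Jacobians over base schemes of dimension greater than 1*, J. Reine Angew. Math. 747 (2019).
- [Huy99] D. Huybrechts, *Compact hyper-Kähler manifolds: basic results*, Invent. Math. 135 (1999).
- [HX13] C. Hacon, C. Xu, *Existence of log canonical closures*, Invent. Math. 192 (2013).
- [Kaw08] Y. Kawamata, *Flops connect minimal models*, Publ. RIMS 44 (2008).
- [Kim24] Y.-J. Kim, *The Néron model of a higher-dimensional Lagrangian fibration*, arXiv:2410.21193v1.
- [Kol86] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).
- [Kol25] J. Kollár, *Néron models, minimal models, and birational group actions*, preprint.
- [Mat00] D. Matsushita, *Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds*, Math. Res. Lett. 7 (2000).
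- [MN15] M. Mustaţă, J. Nicaise, *Weight functions on non-Archimedean analytic spaces and the Kontsevich–Soibelman skeleton*, Algebr. Geom. 2 (2015).
- [Muk84] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984).
- [MV12] M. Melo, F. Viviani, *Fine compactified Jacobians*, Math. Nachr. 285 (2012).
- [Nam08] Y. Namikawa, *Flops and Poisson deformations of symplectic varieties*, Publ. RIMS 44 (2008).
- [Sac24] G. Saccà, *Compactifying Lagrangian fibrations*, arXiv:2411.06505.
- [SGA7] A. Grothendieck, *Modèles de Néron et monodromie*, Exposé IX of SGA 7 I, Lecture Notes in Math. 288, Springer, 1972.
- [WW03] J. Wierzba, J. Wiśniewski, *Small contractions of symplectic 4-folds*, Duke Math. J. 120 (2003).
- [Yos01] K. Yoshioka, *Moduli spaces of stable sheaves on abelian surfaces*, Math. Ann. 321 (2001).
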